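\documentclass[twoside,11pt]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{Notation}[thm]{Notation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\x}{\mathfrak{x}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\h}{ht}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ass}{Ass}
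\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bin}{Bin}
\def\lra{\longrightarrow}

\title[Primes generated by $n$ quadratic polynomials]{The largest projective dimension of a prime generated by $n$ quadratic polynomials has order $n^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be an ideal of a polynomial ring $R$, generated by $n$ polynomials of degree at most two. Ananyan and Hochster bounded $\pd(R/I)$ by an exponential function of $n$, and conjectured that a bound of order $n^2$ holds for quadratic forms. We prove that $\pd(R/I)\leq (3n^2+n)/2$ when $I$ has no embedded primes, and that the order $n^2$ cannot be lowered. It is attained by non-homogeneous primes which define normal varieties and whose number of generators exceeds their height by a bounded amount.
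\end{abstract}

\maketitle

\section{Introduction}

Let $R=k[x_1,\ldots,x_N]$ be a polynomial ring over a field and let $I=(f_1,\ldots,f_n)$ be a proper ideal. The length of a shortest projective resolution of $R/I$ never exceeds $N$, but this says little about a few equations in very many variables. That is the situation of the following question.

\begin{qst}[{Stillman, see \cite{PS}}]\label{Stillman}
Can $\pd(R/I)$ be bounded in terms of $n$ and the degrees of the $f_i$, without reference to $N$?
\end{qst}

Ananyan and Hochster showed that it can, first for quadratic polynomials, homogeneous or not \cite{AH0}, and then in every degree \cite{AH1}. The problem that remains is to find the true size of the bound. For homogeneous ideals the following explicit results are available.
\begin{itemize}
\item The sharp bound is $6$ for four quadrics \cite{HMMS2}, and $5$ for three cubics \cite{MM}.
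\item For $n$ quadrics, the sharp bound in height two is $2n-2$ \cite{HMMS1}, and in height three one has $\pd(R/I)\leq\max\{3n+1,4n-10\}$ \cite{GMM}.
\item For $n$ quadrics of any height, $\pd(R/I)\leq 2^{n+1}(n-2)+4$ \cite{AH2}. In higher degree the general explicit bounds are towers of exponentials \cite{CLM}.
\end{itemize}
It is conjectured in \cite[Conjecture 11.4]{AH2} that $n$ quadrics generating an ideal of height $h$ satisfy $\pd(R/I)\leq h(n-h+1)$ (see also \cite{HMMS1}), and that $n$ forms of degree $d$ satisfy a bound of order $n^d$. The examples behind the first formula are the ideals
\[
\Big(x_1^2,\ldots,x_h^2,\ \sum_{i}a_{1i}x_i,\ \ldots,\ \sum_i a_{n-h,i}x_i\Big)
\]
of McCullough \cite{Mc}. Their projective dimension is large because the maximal ideal is an embedded prime, so they leave open what happens for the ideal of a variety. Primes of height two with large projective dimension have long been known \cite{BEG}, but with no control on the degrees of their generators. For unmixed radical ideals, Caviglia and De Stefani have found the sharp bounds on the quadratic strand of the resolution \cite{CDS}; these do not bound the length of the whole resolution.

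We determine the order of the bound for varieties defined by quadratic polynomials.

\begin{mainthm}
Let $k$ be a field.
\begin{enumerate}[(1)]
\item If $I$ is generated by $n$ polynomials of degree at most $2$ and has no embedded primes, then
\[\pd(R/I)\leq \frac{3n^2+n}{2}.\]
\item Assume $k$ is algebraically closed, and fix $d\geq 2$ and $\ell\geq 2$. There are constants $c=c(d,\ell)>0$ and $\delta=\delta(\ell)$ with the following property. For all large $n$, some polynomial ring $R$ over $k$ contains a prime $P$, generated by $n$ polynomials of degree at most $d$, such that
\[\pd(R/P)\geq c\,n^d,\qquad \h(P)\geq n-\delta,\]
and $R/P$ is a normal domain satisfying Serre's conditions $(S_\ell)$ and $(R_3)$.
\end{enumerate}
\end{mainthm}

Taking $d=2$, the optimal bound in Question~\ref{Stillman} has order exactly $n^2$ for radical ideals, for prime ideals, and for ideals of normal varieties. For the primes in (2), the quantity $h(n-h+1)$ is at most $(\delta+1)n$, so the formula $h(n-h+1)$ does not extend to quadratic polynomials, even when the ideal is prime.

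Part (1) applies to homogeneous ideals, and gives the conjectured order of growth for those without embedded primes. The examples in (2), however, are not homogeneous. They do not contradict the conjecture of \cite{AH2} as it is stated, and we have not been able to decide whether homogeneous primes reach the order $n^2$. For $d\geq3$ we prove only the lower bound.

For the upper bound we follow \cite{AH0} in adjoining the variables of quadrics of small rank to a subring, one quadric at a time. The difference lies in when we stop. We need the remaining generators to be independent only at one point of each associated prime, and this keeps the cost of every step linear in $n$. For the lower bound we start from a generic binary form with $N$ coefficients. Its divisors of a fixed degree give a sheaf whose first nonzero higher cohomology is a single copy of $k$, annihilated by all $N$ coefficients. A construction in the manner of Bruns \cite{Br,BEG} transfers this class to a prime with boundedly many generators. These generators have very large degree, but by the method of Paterson and Stockmeyer \cite{PaS} they can be evaluated in $O(\sqrt N)$ quadratic steps, and each step becomes one quadratic equation.

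Section 2 fixes notation, lists the bounds in a table and proves two general lemmas. Part (1) of the Main Theorem is proved in Section 3. Section 4 is about the evaluation of binary forms, and part (2) is proved in Section 5.

\section{Notation and general results}

The following conventions hold in all sections.

\begin{Notation}\label{not}
The field $k$ is algebraically closed, and $R$ is a polynomial ring over $k$. Moreover,
\begin{itemize}
\item ideals are proper, but need not be homogeneous;
\item a \emph{point} of a variety is a closed point;
\item $\partial_vf$ is the derivative of $f\in R$ in the direction $v$;
\item $H_i(\underline f;M)$ is the Koszul homology of a sequence $\underline f$ on a module $M$;
\item $I_t(X)$ is the ideal of $t\times t$ minors of a matrix $X$;
\item $\Bin_e$ is the space of binary forms of degree $e$ in $u,v$;
\item complexes are indexed homologically, and a \emph{bundle} is a locally free sheaf of finite rank.
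\end{itemize}
\end{Notation}

Passing to the algebraic closure preserves $\pd(R/I)$, the heights of the associated primes, and the absence of embedded primes. So the first convention is no restriction in part (1) of the Main Theorem. Table~\ref{table} lists the bounds and where they are proved.

\begin{table}[ht]
\begin{tabular}{|l|l|l|l|}
\hline
Degree & Ideal with $n$ generators & $\pd(R/I)$ & Justification\\
\hline\hline
$2$ & associated primes of height $\leq H$ & $\leq n(2H+1)$ & Prop.~\ref{upper}\\
$2$ & no embedded primes & $\leq (3n^2+n)/2$ & Prop.~\ref{upper}\\
\hline
$d\geq2$ & a normal prime of height $\geq n-\delta$ & $\geq cn^d$ & Prop.~\ref{lower}\\
\hline
\end{tabular}
\vspace{.2cm}
\caption{Upper bounds, and the examples}
\label{table}
\end{table}

We use two standard facts about generic matrices.

\begin{thm}[see \cite{BV}, \cite{BH}]\label{det}
Let $X$ be a $p\times p'$ matrix of variables.
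\begin{enumerate}[(a)]
\item For $0\leq t<\min\{p,p'\}$, the ring $k[X]/I_{t+1}(X)$ is a normal Cohen--Macaulay domain of dimension $t(p+p'-t)$. Its singular points are the matrices of rank less than $t$.
\item $($Hilbert--Burch$)$ If $p=p'+1$, then $X$ and its signed maximal minors give an exact sequence
\[0\to k[X]^{p'}\to k[X]^{p'+1}\to I_{p'}(X)\to 0.\]
\end{enumerate}
\end{thm}

We also use the rigidity of Koszul homology: if $M$ is a finitely generated module over a Noetherian ring and $H_1(\underline f;M)=0$, then $H_i(\underline f;M)=0$ for all $i\geq1$ (see \cite[Section 1.6]{BH}).

\subsection{Additional results}
The first lemma says that a sequence is regular as soon as it is regular at the associated primes of the quotient. Arguments of this kind go back to Auslander \cite{Au} and to Eisenbud, Herrmann and Vogel \cite{EHV}. We include a proof of the form we need.

\begin{lem}\label{rigid}
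Let $M$ be a finitely generated module over a Noetherian ring $A$, and let $\underline f=f_1,\ldots,f_t\in A$. Every minimal prime of $\Supp H_1(\underline f;M)$ is associated to $M/(\underline f)M$.
\end{lem}

\begin{proof}
We use induction on $t$, the case $t=0$ being vacuous. After localizing, $(A,\m)$ is local and $H_1(\underline f;M)$ is nonzero of finite length. In particular $M\neq0$ and $(\underline f)\subseteq\m$. Put $M'=M/(f_1,\ldots,f_{t-1})M$ and $H'=H_1(f_1,\ldots,f_{t-1};M)$. There is an exact sequence
\[
0\lra H'/f_tH'\lra H_1(\underline f;M)\lra (0:_{M'}f_t)\lra 0 .
\]
Suppose that $\depth(M'/f_tM')>0$, and let $\Gamma=H^0_\m(M')$. The module $(0:_{M'}f_t)$ has finite length, so it lies in $\Gamma$. If $f_tz\in\Gamma$, then $\m^iz\subseteq(0:_{M'}f_t)$ for some $i$, and hence $z\in\Gamma$. Thus $f_t$ is regular on $M'/\Gamma$, and $\Gamma/f_t\Gamma$ embeds in $M'/f_tM'$. A module of positive depth has no nonzero submodule of finite length, so $\Gamma=0$ by Nakayama's Lemma.

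It follows that $f_t$ is regular on $M'$ and $\depth M'\geq2$. The exact sequence now shows that $H'\neq0$ and $\dim H'\leq1$. By induction, a minimal prime $\q$ of $\Supp H'$ is associated to $M'$. Then $2\leq\depth M'\leq\dim A/\q\leq1$, which is absurd.
\end{proof}

The second lemma trades generators of large degree for a larger number of generators of small degree.

\begin{dfn}\label{cost}
Let $R=k[\underline z]$ and $d\geq2$. A \emph{$d$-program of length $s$} is a sequence $g_1,\ldots,g_s\in R$ such that $g_i=Q_i(\underline z,g_1,\ldots,g_{i-1})$ for some polynomials $Q_i$ of degree at most $d$. A finite subset of $R$ has \emph{$d$-cost at most $s$} if it is contained in a $d$-program of length $s$.
\end{dfn}

Programs can be concatenated, and can be lengthened by appending zeros. Evaluating a fixed polynomial at members of a program adds a number of steps that depends only on that polynomial.

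\begin{lem}\label{gates}
Let $I\subseteq R$ be generated by $\mu$ polynomials which together have $d$-cost at most $s$. Then $R'=R[w_1,\ldots,w_s]$ contains an ideal $I'$, generated by $s+\mu$ polynomials of degree at most $d$, such that
\[
R'/I'\cong R/I,\qquad \h(I')=\h(I)+s,\qquad \pd(R'/I')=\pd(R/I)+s.
\]
\end{lem}

\begin{proof}
Take a program as in Definition~\ref{cost}, with $I=(g_{i_1},\ldots,g_{i_\mu})$, and set
\[
I'=\big(w_i-Q_i(\underline z,w_1,\ldots,w_{i-1}) : 1\leq i\leq s\big)+(w_{i_1},\ldots,w_{i_\mu}).
\]
By induction on $i$, the first summand equals $(w_1-g_1,\ldots,w_s-g_s)$. Hence the $R$-automorphism $w_i\mapsto w_i+g_i$ of $R'$ carries $I'$ to $IR'+(w_1,\ldots,w_s)$. The three assertions hold for this ideal.
\end{proof}

\section{The upper bound}

In this section $I\subseteq R=k[x_1,\ldots,x_N]$ is generated by $n$ polynomials of degree at most two, and $W$ is their $k$-linear span. For a linear subspace $\Lambda\subseteq k^N$, let $R^\Lambda$ be the ring of polynomials that are invariant under translation by $\Lambda$. It is a polynomial ring in $\codim\Lambda$ linear forms. Put
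\[
W^\Lambda=W\cap R^\Lambda,\qquad t(\Lambda)=\dim_k W/W^\Lambda .
\]
We call $\Lambda$ \emph{transverse} at a point $\xi\in V(I)$ if every $f\in W$ satisfying $\partial_vf(\xi)=0$ for all $v\in\Lambda$ belongs to $W^\Lambda$. We call $\Lambda$ \emph{admissible} if, for each $\p\in\Ass(R/I)$, it is transverse at some point of $V(\p)$.

\begin{prop}\label{upper}
If every associated prime of $I$ has height at most $H$, then
\[
\pd(R/I)\leq nH+\sum_{i=1}^n\min\{i,H+1\}\leq n(2H+1).
\]
In particular, if $I$ has no embedded primes, then $\pd(R/I)\leq(3n^2+n)/2$.
\end{prop}

\begin{proof}
Start with $\Lambda=k^N$, so that $\codim\Lambda=0$ and $t(\Lambda)\leq n$. As long as $\Lambda$ is not admissible, Lemma~\ref{step} below replaces it by a subspace. This lowers $t=t(\Lambda)$, and raises the codimension by at most $H+\min\{t,H+1\}$. A subspace with $t(\Lambda)=0$ is admissible, so the process stops, say at $\Lambda$ with $t(\Lambda)=t_0$. By Lemma~\ref{admissible},
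\[
\pd(R/I)\leq \codim\Lambda+t_0\leq t_0+\sum_{i=t_0+1}^n\big(H+\min\{i,H+1\}\big),
\]
and the first assertion follows. If there are no embedded primes, we may take $H=n$ by Krull's Height Theorem.
\end{proof}

We first show that admissible subspaces bound the projective dimension.

\begin{lem}\label{admissible}
If $\Lambda$ is admissible, then $\pd(R/I)\leq\codim\Lambda+t(\Lambda)$.
\end{lem}

\begin{proof}
Let $\underline f=f_1,\ldots,f_t$ be a basis of a complement of $W^\Lambda$ in $W$, and let $M=R/(W^\Lambda)$. Then $M/(\underline f)M=R/I$. The module $M$ is extended from $R^\Lambda$, so $\pd(M)\leq\codim\Lambda$.

Suppose $\Lambda$ is transverse at $\xi\in V(I)$. The differentials of $f_1,\ldots,f_t$ at $\xi$ are linearly independent on $\Lambda$. Therefore the map
\[
R^\Lambda[T_1,\ldots,T_t]\lra R,\qquad T_i\mapsto f_i,
\]
is smooth, and hence flat, at $\xi$. The $T_i$ form a regular sequence on $R^\Lambda[T_1,\ldots,T_t]/(W^\Lambda)$, so $H_1(\underline f;M)$ vanishes at $\xi$.

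The support of $H_1(\underline f;M)$ is closed and $\Lambda$ is admissible, so this support contains no associated prime of $R/I$. By Lemma~\ref{rigid}, $H_1(\underline f;M)=0$, and then $H_i(\underline f;M)=0$ for all $i\geq1$. Tensoring a shortest projective resolution of $M$ with the Koszul complex on $\underline f$ thus gives a projective resolution of $R/I$ of length at most $\codim\Lambda+t$.
\end{proof}

The next lemma completes the proof of Proposition~\ref{upper}.

\begin{lem}\label{step}
Assume that every associated prime of $I$ has height at most $H$, and that $\Lambda$ is not admissible. Put $t=t(\Lambda)$. Then there is a subspace $\Lambda'\subseteq\Lambda$ with
\[
t(\Lambda')<t\qquad\text{and}\qquad\dim\Lambda/\Lambda'\leq H+\min\{t,H+1\}.
\]
\end{lem}

\begin{proof}
Choose $\p\in\Ass(R/I)$ such that $\Lambda$ is transverse at no point of $X=V(\p)$. Then $t\geq1$. Let $W'\subseteq W$ be a subspace of dimension $t'=\min\{t,H+1\}$ with $W'\cap W^\Lambda=0$, and consider the closed set
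\[
Z=\{(\xi,[f])\in X\times\PP(W') : \partial_vf(\xi)=0\text{ for all }v\in\Lambda\}.
\]
We claim that $Z$ maps onto $X$.\\

\noindent\underline{Case 1: Assume $t'=t$.}\\
Then $W=W'\oplus W^\Lambda$, and the elements of $W^\Lambda$ have zero derivative along $\Lambda$. The claim is just the failure of transversality at every point of $X$.\\

\noindent\underline{Case 2: Assume $t'=H+1$.}\\
At a smooth point $\xi$ of $X$, the differentials of the elements of $\p$ span a space of dimension $\h(\p)\leq H$. So some nonzero $f\in W'$ has zero differential at $\xi$. The image of $Z$ is closed and contains all smooth points, so it is $X$.\\

It follows that $\dim Z\geq N-H$. Hence some $[f]\in\PP(W')$ has a nonempty fiber in $Z$, of codimension at most $H+t'-1$ in $k^N$. The polynomials $\partial_vf$ with $v\in\Lambda$ have degree at most one and vanish on this fiber, so they span a space of dimension at most $H+t'-1$. Therefore
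\[
\Lambda_1=\{v\in\Lambda:\partial_vf=0\}
\]
has codimension at most $H+t'-1$ in $\Lambda$.

Let $f_{(2)}$ be the quadratic part of $f$. For $v\in\Lambda_1$ we have $f(x+v)=f(x)+f_{(2)}(v)$, so $f_{(2)}$ is additive on $\Lambda_1$. An additive quadratic form is zero if $\operatorname{char}k\neq2$, and is the square of a linear form if $\operatorname{char}k=2$. In both cases its zero set $\Lambda'$ is a subspace of codimension at most one in $\Lambda_1$. Now $f\in W^{\Lambda'}\smallsetminus W^\Lambda$, so $t(\Lambda')<t$.
\end{proof}

Together with Lemma~\ref{gates}, Proposition~\ref{upper} gives a bound in which the degrees do not appear.

\begin{cor}\label{degreefree}
Let $I$ be an ideal without embedded primes, generated by $\mu$ polynomials of any degrees. If these have $2$-cost at most $s$, then $\pd(R/I)\leq2(s+\mu)^2$.
\end{cor}

By Proposition~\ref{bounded} below, the exponent $2$ is optimal here too, even for primes with boundedly many generators.

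\section{Evaluation of binary forms}

From now on we fix integers $d\geq2$ and $j\geq2$, and let $\kappa$ be an integer with $\kappa^d>j$. We set
\[
e=\kappa^d-1,\qquad m=j+2,\qquad p=jm(j+1),\qquad p'=j(j+1).
\]
All constants, including those implied by $O(\cdot)$, are independent of $\kappa$. Let
\[F=\sum_{i=0}^ea_iu^iv^{e-i}\]
be the generic form of degree $e$; it has $\kappa^d$ coefficients. Let $x$ be a $(j+1)\times m$ matrix of variables. We read its columns as the coefficients of binary forms $q_1,\ldots,q_m$ of degree $j$. At a matrix of rank one, these forms are all scalar multiples of one nonzero $q\in\Bin_j$.

The aim of this short section is to test whether $q$ divides $F$ by boundedly many polynomials of small cost.

\begin{prop}\label{eval}
There are a $k$-linear map $L:\Bin_e\to k[x]^p$ and forms $G_1,\ldots,G_{p'}\in\Bin_e$ with the following properties.
\begin{enumerate}[(i)]
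\item Let $\xi$ be a matrix of rank one with a nonzero column $q$, and let $L_\xi:\Bin_e\to k^p$ be the value of $L$ at $\xi$. Then $\ker L_\xi=q\Bin_{e-j}$, and the image of $L_\xi$ is spanned by the $L_\xi(G_i)$.
\item The entries of $L(G_1),\ldots,L(G_{p'})$ and of $L(F)\in k[x,a]^p$ together have $d$-cost $O(\kappa)$.
\end{enumerate}
\end{prop}

\begin{proof}
For a form $q=\sum_{i=0}^jc_iu^{j-i}v^i$ with coefficients in a ring $C$, put
\[
C_q=C[\zeta]\Big/\Big(\zeta^j+\sum_{i=1}^jc_ic_0^{i-1}\zeta^{j-i}\Big),\qquad \rho_q(f)=f(\zeta,c_0)\in C_q\quad(f\in\Bin_e).
\]
We identify $C_q$ with $C^j$ through the basis $1,\zeta,\ldots,\zeta^{j-1}$. Since $q(\zeta,c_0)=0$, the map $\rho_q$ kills the multiples of $q$.

Take $C=k$. If $q=0$, then $\rho_q=0$, because $e\geq j$. If $c_0\neq0$, then the substitution $\zeta=c_0z$ identifies $C_q$ with $k[z]/(q(z,1))$, and $\rho_q(f)=c_0^ef(z,1)$. In this case the forms $u^iv^{e-i}$ with $i<j$ map to a basis of $C_q$, and a count of dimensions gives $\ker\rho_q=q\Bin_{e-j}$.

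Choose $\gamma_0,\ldots,\gamma_j\in\mathrm{GL}_2(k)$ such that the vectors $\gamma_\nu(1,0)$ represent distinct points of $\PP^1$. A nonzero $q\in\Bin_j$ cannot vanish at all of them, so some $q\circ\gamma_\nu$ has a nonzero coefficient of $u^j$. Define
\[
L(f)=\big(\rho_{q_s\circ\gamma_\nu}(f\circ\gamma_\nu)\big)_{1\leq s\leq m,\ 0\leq\nu\leq j},
\]
and let the $G$'s be the forms $(u^iv^{e-i})\circ\gamma_\nu^{-1}$ with $0\leq i<j$ and $0\leq\nu\leq j$.

At a matrix $\xi$ of rank one, every component of $L_\xi$ kills $q\Bin_{e-j}$, and at least one component has exactly this kernel. Moreover the $G$'s span $\Bin_e/q\Bin_{e-j}$. This proves (i).

Statement (ii) follows from boundedly many applications of Lemma~\ref{babygiant} below.
\end{proof}

The following is the baby-step giant-step method of \cite{PaS}, carried out in the ring $C_q$ and with $d$ digits in place of two.

\begin{lem}\label{babygiant}
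Let $C$ be a polynomial ring over $k$. Let $q$ and $f=\sum_{i=0}^eb_iu^iv^{e-i}$ be binary forms of degrees $j$ and $e$, whose coefficients are elements of $C$ of degree at most one. Then the $j$ coordinates of $\rho_q(f)$ have $d$-cost $O(\kappa)$.
\end{lem}

\begin{proof}
Call an element of $C_q$ computed when its coordinates belong to the program. The coordinates of a product are fixed polynomials in the coordinates of the factors and the $c_i$. So one multiplication of computed elements takes $O(1)$ steps. For $0\leq r<d$ and $0\leq i<\kappa$, put
\[
g_{r,i}=\zeta^{\,i\kappa^r}c_0^{(\kappa-1-i)\kappa^r}=\sum_{\nu=0}^{j-1}g_{r,i,\nu}\,\zeta^\nu,\qquad g_{r,i,\nu}\in C.
\]
Given $\zeta^{\kappa^r}$ and $c_0^{\kappa^r}$, their first $\kappa$ powers and the $\kappa$ elements $g_{r,i}$ take at most $3\kappa$ multiplications. Hence all the $g_{r,i}$ are computed in $O(\kappa)$ steps.

Write each $i\in\{0,\ldots,e\}$ in base $\kappa$ as $i=\sum_ri_r\kappa^r$, and write $b_i=b_{i_0,\ldots,i_{d-1}}$. Then $\zeta^ic_0^{e-i}=\prod_rg_{r,i_r}$. For $0\leq l<\kappa$ and $\underline\nu=(\nu_0,\ldots,\nu_{d-2})\in\{0,\ldots,j-1\}^{d-1}$, set
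\[
h_{l,\underline\nu}=\sum_{i_0,\ldots,i_{d-2}}b_{i_0,\ldots,i_{d-2},l}\;g_{0,i_0,\nu_0}\cdots g_{d-2,i_{d-2},\nu_{d-2}} .
\]
Each $h_{l,\underline\nu}$ has degree at most $d$ in the variables and the earlier members of the program, so it takes a single step. There are $j^{d-1}\kappa$ of them. Finally
\[
\rho_q(f)=\sum_{l,\underline\nu}h_{l,\underline\nu}\;\zeta^{\nu_0+\cdots+\nu_{d-2}}\;g_{d-1,l}
\]
is a sum of $O(\kappa)$ terms, each of which takes $O(1)$ steps.
\end{proof}

\section{The lower bound}

We keep the notation of Section 4. The following statement is part (2) of the Main Theorem.

\begin{prop}\label{lower}
For $d,\ell\geq2$ there are $c=c(d,\ell)>0$ and $\delta=\delta(\ell)$ such that, for all large $n$, there is a prime $P$ generated by $n$ polynomials of degree at most $d$, with $\pd(R/P)\geq cn^d$ and $\h(P)\geq n-\delta$, and with $R/P$ satisfying $(S_\ell)$ and $(R_3)$. In particular, $R/P$ is normal.
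\end{prop}

\begin{proof}
Put $j=\ell+1$, and let $\mu$ and $C_0$ be the constants of Proposition~\ref{bounded} below. Given a large $n$, take $\kappa=\lfloor(n-\mu)/C_0\rfloor$. The generators of the prime $P_0$ of that proposition have $d$-cost at most $s=n-\mu$. Lemma~\ref{gates} then gives a prime $P$, generated by $n$ polynomials of degree at most $d$, with
\[
R/P\cong R_0/P_0,\qquad\h(P)\geq n-\mu,\qquad\pd(R/P)\geq\kappa^d .
\]
For large $n$ we have $\kappa\geq n/(2C_0)$. So we may take $\delta=\mu$ and $c=(2C_0)^{-d}$. Normality follows from Serre's criterion.
\end{proof}

\begin{prop}\label{bounded}
There are constants $\mu=\mu(j)$ and $C_0=C_0(j,d)$ such that, for every $\kappa$ with $\kappa^d>j$, some polynomial ring $R_0$ contains a prime $P_0$ with the following properties.
\begin{enumerate}[(i)]
\item $P_0$ is generated by $\mu$ polynomials which together have $d$-cost at most $C_0\kappa$.
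\item $R_0/P_0$ satisfies $(S_{j-1})$ and $(R_3)$.
\item $\pd(R_0/P_0)\geq\kappa^d$.
\end{enumerate}
\end{prop}

The proof takes up the rest of the paper, and is divided into three subsections.

\subsection{A sheaf with a gap in its cohomology}

Let $A=k[x]/I_2(x)$, and let $\Sigma\subseteq\Spec A$ be the open set of matrices of rank one. It is the punctured cone over the Segre embedding of $\PP^j\times\PP^{m-1}$, where $\PP^j$ is the space of lines in $\Bin_j$. The projection $\pi:\Sigma\to\PP^j\times\PP^{m-1}$ is smooth and affine, and $\pi_*\O_\Sigma=\bigoplus_{t\in\mathbb Z}\O(t,t)$. We regard $\Spec k[a]$ as the space $\Bin_e$, and put
\[U=\Sigma\times\Bin_e .\]

Multiplication of forms defines the Schwarzenberger bundle $\cS$ of rank $j$ on $\PP^j$ (see \cite{Sch}):
\[
0\lra\O(-1)\otimes\Bin_{e-j}\lra\O\otimes\Bin_e\lra\cS\lra0 .
\]
The generic form $F$ gives a section $\sigma$ of $\cS$ on $\PP^j\times\Bin_e$. The zero scheme $Y$ of $\sigma$ is the total space of the subbundle $\O(-1)\otimes\Bin_{e-j}$. It is smooth of codimension $j$, so the Koszul complex of $\sigma$ resolves $\O_Y$.

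Let $\cL=\O_{\PP^j}(-j-1)$. We use the same letters for the pullbacks of $\cS$, $\cL$ and $\sigma$ to $U$, and we let $\cD$ be the pullback of $\cL|_Y$. The map $U\to\PP^j\times\Bin_e$ is flat. Hence $\cD$ is resolved on $U$ by the twisted Koszul complex
\[
\cK(\cS,\cL,\sigma):\qquad0\to\textstyle\bigwedge^j\cS^*\otimes\cL\to\cdots\to\cS^*\otimes\cL\to\cL\to 0 .
\]
The computation below is of the kind used in the Kempf--Lascoux--Weyman method \cite{W}.

\begin{lem}\label{gap}
\begin{enumerate}[(i)]
\item $H^0(U,\O)=A[a]$, and $H^i(U,\O)=0$ for $1\leq i\leq2j$.
\item $H^i(U,\cD)=0$ for $1\leq i<j$, and $H^j(U,\cD)\cong A[a]/(x,a)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $H^i(U,\O)=\bigoplus_tH^i(\PP^j\times\PP^{m-1},\O(t,t))\otimes k[a]$. By the K\"unneth formula, this is nonzero only for $i=0$ and $i=j+m-1=2j+1$. For $i=0$ the sum is $A[a]$.

(ii) The projection $Y\to\PP^j$ is affine, and the direct image of $\O_Y$ is $\bigoplus_{r\geq0}\O(r)\otimes\Sym^r(\Bin_{e-j}^*)$. Therefore
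\[
H^i(U,\cD)=\bigoplus_{t\in\mathbb Z,\ r\geq0}H^i\big(\PP^j\times\PP^{m-1},\O(t+r-j-1,\,t)\big)\otimes\Sym^r(\Bin_{e-j}^*).
\]
Let $1\leq i\leq j$. Since $m-1>j$, the factor $\PP^{m-1}$ can contribute only through $H^0$, which forces $t\geq0$. Then $H^i(\PP^j,\O(t+r-j-1))$ vanishes unless $i=j$ and $t=r=0$, and in that case it is $k$. The entries of $x$ raise $t$ and the $a_i$ raise $r$, so they all annihilate this class.
\end{proof}

\subsection{A model that does not depend on $\boldsymbol\kappa$}

We now replace $\cD$ by a bundle with the same cohomology in the range of Lemma~\ref{gap}. To keep ranks and costs under control, we make all choices once, on a variety that depends only on $j$.

Let $\Psi=(\Phi\mid w)$ be a $p\times(p'+1)$ matrix of new variables, with last column $w$. Put
\[
T=A\otimes_kk[\Psi]/I_{j+1}(\Psi),\qquad\Omega=\{x\neq0,\ \rank\Phi=j\}\subseteq\Spec T .
\]
By Theorem~\ref{det}(a), $T$ is a normal domain. In $\Spec T$, the locus $x=0$ has codimension $2j+2$. The locus $\rank\Phi<j$ has codimension
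\[
j(p+p'+1-j)-\big((j-1)(p+p'+1-j)+p\big)=p'+1-j\geq2 .
\]
Hence $H^0(\Omega,\O)=T$.

On $\Omega$, the image of $\Phi$ is a subbundle $\cS_\Omega\subseteq\O^p$ of rank $j$, and $w$ is a section of it. Let $\cL_\Omega$ be the pullback of $\cL$ along $\Omega\to\Sigma\to\PP^j$.

\begin{lem}\label{model}
There is a homomorphism of $A$-algebras $\varphi:T\to A[a]$ with
\[
\varphi(\Phi)=\big(L(G_1)\mid\cdots\mid L(G_{p'})\big),\qquad\varphi(w)=L(F).
\]
It maps $U$ into $\Omega$, and the triple $(\cS_\Omega,\cL_\Omega,w)$ pulls back to a triple isomorphic to $(\cS,\cL,\sigma)$.
\end{lem}

\begin{proof}
By Proposition~\ref{eval}(i), at every point of $U$ both $\varphi(\Phi)$ and $\varphi(\Psi)$ have rank $j$. As $U$ is dense in the integral scheme $\Spec A[a]$, the minors of size $j+1$ map to zero. So $\varphi$ is well defined, and it maps $U$ into $\Omega$.

The same proposition shows that $L:\O_U\otimes\Bin_e\to\O_U^p$ factors through $\cS$, and embeds $\cS$ as the subbundle spanned by the columns of $\varphi(\Phi)$. This embedding sends $\sigma$ to $L(F)$. The statement about $\cL$ holds because $\varphi$ is the identity on $A$.
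\end{proof}

\begin{lem}\label{bundle}
There is a bundle $\cE$ on $\Omega$, of some rank $r\geq1$ and with trivial determinant, whose pullback to $U$ satisfies, for every $\kappa$,
\[
H^i(U,\cE)=0\quad(1\leq i<j),\qquad H^j(U,\cE)\cong A[a]/(x,a).
\]
\end{lem}

\begin{proof}
Let $\cK=\cK(\cS_\Omega,\cL_\Omega,w)$, and place its dual $\cK^*$ in homological degrees $0,\ldots,j$. Since $\Omega$ is quasi-affine, every coherent sheaf on it is a quotient of a trivial bundle. So there is a quasi-isomorphism $\cF_\bullet\to\cK^*$, where the $\cF_i$ are trivial bundles and $\cF_i=0$ for $i<0$. With $\mathcal Z=\operatorname{coker}(\cF_{j+1}\to\cF_j)$, it induces a quasi-isomorphism
\[
(\mathcal Z\to\cF_{j-1}\to\cdots\to\cF_0)\lra\cK^* .
\]
Its mapping cone is a bounded exact complex in which every term except the leftmost one, $\mathcal Z$, is a bundle. Hence $\mathcal Z$ is a bundle too, and the cone is locally split. The cone therefore stays exact after dualizing and after any pullback.

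Set $\cE=\mathcal Z^*$. Taking determinants in the cone gives
\[
\det\cE\cong\bigotimes_{i=0}^j\det\big(\textstyle\bigwedge^i\cS_\Omega^*\otimes\cL_\Omega\big)^{(-1)^i}.
\]
Here $\cL_\Omega$ has exponent $\sum_i(-1)^i\binom ji$, and $\det\cS_\Omega^*$ has exponent $\sum_i(-1)^i\binom{j-1}{i-1}$. Both are zero because $j\geq2$.

By Lemma~\ref{model}, the pullback of $\cK$ to $U$ resolves $\cD$. So on $U$ we have an exact sequence
\[
0\lra\cF_0^*\lra\cdots\lra\cF_{j-1}^*\lra\cE\lra\cD\lra0 .
\]
In particular $\cE\neq0$. The kernel $\mathcal N$ of $\cE\to\cD$ has a resolution of length $j-1$ by trivial bundles. By Lemma~\ref{gap}(i), $H^i(U,\mathcal N)=0$ for $1\leq i\leq j+1$. Thus $H^i(U,\cE)\cong H^i(U,\cD)$ for $1\leq i\leq j$, and Lemma~\ref{gap}(ii) applies.
\end{proof}

\subsection{The prime ideal}

This last step is the generic degeneracy locus construction of \cite{Br,BEG}. Choose finitely many sections generating $\cE^*$ on $\Omega$. They embed $\cE$ as a subbundle of $\O^b$ for some $b$. Let $y$ be an $(r+1)\times b$ matrix of new variables, and consider the composite
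\[
\theta:\ \cE\lra\O^b\xrightarrow{\ y\ }\O^{r+1}\qquad\text{on }\Omega\times\Spec k[y].
\]
After we fix a trivialization of $\det\cE$, the signed maximal minors of $\theta$ are regular functions
\[
\Delta_0,\ldots,\Delta_r\in H^0(\Omega,\O)[y]=T[y].
\]
None of $r$, $b$, $\Delta_0,\ldots,\Delta_r$ depends on $\kappa$ or on $d$. Extend $\varphi$ to $T[y]$ by fixing $y$, and put
\[
B=A[a,y],\qquad\mathfrak P=\big(\varphi(\Delta_0),\ldots,\varphi(\Delta_r)\big)\subseteq B,\qquad C=B/\mathfrak P,\qquad\x=(x)B .
\]

\begin{lem}\label{prime}
\begin{enumerate}[(i)]
\item $\mathfrak P$ is a prime of height two which does not contain $\x$.
\item Away from $V(\x)$, the scheme $\Spec C$ is Cohen--Macaulay and its singular locus has codimension at least $4$.
\item $H^i_\x(C)=0$ for $i<j-1$, and $H^{j-1}_\x(C)\cong B/(x,a)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U'=U\times\Spec k[y]=\Spec B\smallsetminus V(\x)$. Let $X\subseteq U'$ be the subscheme defined by $\mathfrak P$, and let $\cI$ be its ideal sheaf.

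Locally on $U$, the subbundle $\cE\subseteq\O^b$ is spanned by part of a basis. There, after a linear change of the variables $y$ with coefficients in $\O_U$, the map $\theta$ is an $(r+1)\times r$ matrix of variables. So $X\to U$ is Zariski locally a product. Its fiber is an affine space times the variety of $(r+1)\times r$ matrices of rank less than $r$.

The variety $U$ is smooth and irreducible. By Theorem~\ref{det}, $X$ is integral and Cohen--Macaulay, it has codimension two in $U'$, and its singular locus has codimension at least $4$ in $X$. This gives (ii). The same theorem gives an exact sequence
\begin{equation}\label{HB}
0\lra\cE\xrightarrow{\ \theta\ }\O_{U'}^{r+1}\xrightarrow{\ \varphi(\Delta)\ }\cI\lra0 .
\end{equation}

Cohomology on $U'$ is obtained from cohomology on $U$ by tensoring with $k[y]$. So $H^0(U',\O)=B$, and $H^1(U',\cE)=0$ by Lemma~\ref{bundle}, since $j\geq2$. Taking sections in \eqref{HB} gives $H^0(U',\cI)=\mathfrak P$. Hence $C$ embeds in the domain $H^0(X,\O_X)$. This proves (i), and also shows that $H^0_\x(C)=0$.

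Next, $H^1_\x(C)=H^0(X,\O_X)/C$, and $H^i_\x(C)=H^{i-1}(X,\O_X)$ for $i\geq2$. By Lemma~\ref{gap}(i), $H^i(U',\O)=0$ for $1\leq i\leq2j$. The sequence $0\to\cI\to\O_{U'}\to\O_X\to0$ and the sequence \eqref{HB} therefore give
\[
H^i_\x(C)\cong H^i(U',\cI)\cong H^{i+1}(U',\cE)\qquad\text{for }1\leq i\leq j-1 .
\]
Statement (iii) now follows from Lemma~\ref{bundle}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bounded}]
Let $R_0=k[x,a,y]$, and let $P_0$ be the preimage of $\mathfrak P$ in $R_0$. By Lemma~\ref{prime}(i), $P_0$ is prime, and $R_0/P_0=C$.

(i) Fix polynomials in $k[x,\Psi,y]$ that represent $\Delta_0,\ldots,\Delta_r$, and substitute the entries of $L(G_1),\ldots,L(G_{p'}),L(F)$ for $\Psi$. The resulting $r+1$ polynomials and the $2\times2$ minors of $x$ generate $P_0$. Their number is
\[
\mu=r+1+\binom{j+1}2\binom m2,
\]
which depends only on $j$. They are fixed polynomials in $x$, $y$ and the substituted entries. By Proposition~\ref{eval}(ii), they have $d$-cost $O(\kappa)$.

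(ii) At a prime not containing $\x$, the ring $C$ is Cohen--Macaulay. At a prime containing $\x$, it has depth at least $j-1$ by Lemma~\ref{prime}(iii). So $C$ satisfies $(S_{j-1})$. Since $\dim A=2j+2$ and $\h(\mathfrak P)=2$, the locus $V(\x)$ has codimension at least $2j\geq4$ in $\Spec C$. With Lemma~\ref{prime}(ii), this gives $(R_3)$.

(iii) Let $\q=(x,a)R_0$. The ideal $P_0$ annihilates $H^{j-1}_\x(C)\cong R_0/\q$, so $P_0\subseteq\q$. Since $H^i_\x(C)=0$ for $i<j-1$, we have
\[
H^{j-1}_\q(C)\cong H^0_\q\big(H^{j-1}_\x(C)\big)\cong R_0/\q .
\]
This module is nonzero after localizing at $\q$, so $\depth C_\q\leq j-1$. The Auslander--Buchsbaum formula now yields
\[
\pd(R_0/P_0)\geq\h(\q)-\depth C_\q\geq(j+1)m+\kappa^d-(j-1)\geq\kappa^d .\qedhere
\]
\end{proof}

\end{document}
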